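\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\cur}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\At}{\widetilde A}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\claim}{\par\medskip\textbf{Claim:} }
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Existence and shape of ground states in Maxwell-Chern-Simons vortex theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

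\begin{abstract}
We study the planar Maxwell-Chern-Simons-Higgs energy and its pure Chern-Simons limit, at every coupling below the self-dual one. We prove that ground states exist in every large degree $n$, and in every degree for the pure Chern-Simons model. As $n\to\infty$ they become discs of the unbroken vacuum, with radius of order $n^{2/3}$, filled uniformly by a dilute condensate. We obtain the minimal energy up to $o(n^{2/3})$. The rotationally symmetric vortices miss this minimum by an amount of order $n$.
\end{abstract}
\begin{description}
\item{\textsc{Key Words:}} Chern-Simons vortex theory, ground states, non-topological condensates, phase transitions
\item{\textsc{MSC 2020 Subject Classification:}} 35J50, 35Q56, 49J45
\end{description}

\setcounter{section}{-1}
\section{Introduction}

On a compact surface, the self-dual Chern-Simons and Maxwell-Chern-Simons equations have two solutions with the same vortex points, in a suitable range of the parameters. This was proved by Tarantello \cite{T}, by Ricciardi and Tarantello \cite{RT}, and for a general class of models by Ricciardi \cite{R}. The multiplicity reflects the presence of two vacua. One solution is associated with the broken vacuum $|\phi|=1$. The other, in the cases where its asymptotics is known, is a {\em dilute condensate}, with $\phi$ small everywhere. Self-duality gives both the same energy, so it cannot tell us which kind of state many vortices will form. We answer this question in the plane, when the potential is weaker than the self-dual one. We find that a dilute condensate forms spontaneously, although the broken vacuum is prescribed at infinity.

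We consider a complex field $\phi$, a vector potential $A$, an electric field $E$, and real functions $p$ and $w$. We write $u=(\phi,A,p,E,w)$ and
\[
D=\nabla-iA,\qquad B=\curl A,\qquad \rho=|\phi|,\qquad s=\rho^2 .
\]
Here $w$ is the neutral scalar field and $2\rho p$ is the charge density. The fields satisfy
\begin{equation}\label{constr}
B=2\rho p+\eps\dv E,\qquad w+\eps g=1-s .
\end{equation}
The first relation is the Gauss law, and the second defines $g$ when $\eps>0$. The energy is $\En(u)=\int e(u)$, where
\begin{equation}\label{energy}
e(u)=|D\phi|^2+p^2+\frac\eps2\big(B^2+|E|^2+|\nabla w|^2\big)+\mu^2U,\qquad U=sw^2+\frac\eps2g^2 .
\end{equation}
For $\mu=1$ and $\eps>0$ this is the model of Lee, Lee and Min \cite{LLM}, whose coupling constants reduce to $\eps$ by scaling. Its self-dual equations for $(\log s,1-w)$ are the $U(1)$ system of \cite{R}, with $\lambda=2$. For $\eps=0$ we omit all terms containing $\eps$, and we obtain the Chern-Simons-Higgs energy \cite{HKP,JW}
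\[
\En=\int|D\phi|^2+\frac{B^2}{4|\phi|^2}+\mu^2|\phi|^2(1-|\phi|^2)^2 .
\]
The parameter $\mu$ is the ratio of the scalar masses to the vector masses. We work in the whole ``type I'' regime:

\medskip\noindent\textbf{Assumptions on the parameters:} $\eps\ge0$ and $0<\mu<1$ are fixed.

\medskip
Let $\Cc$ be the class of configurations on $\R^2$ with $\En(u)<\infty$ and $1-s\in L^2$. The total flux of $u\in\Cc$ equals $2\pi\deg u$, with $\deg u\in\mathbb Z$ (see Section~\ref{sec:var}). We set
\[
\Cc_n=\{u\in\Cc:\deg u=n\},\qquad \En_n=\inf_{\Cc_n}\En ,
\]
and we call a minimizer a {\em ground state}. By charge conjugation, $\En_{-n}=\En_n$. We call $u\in\Cc_n$ {\em symmetric} if, up to gauge and in polar coordinates $(r,\vartheta)$ about some point, $\phi=\varphi(r)e^{in\vartheta}$, $A=\alpha(r)\nabla\vartheta$, $E=E_r(r)\nabla r$, and $p,w$ are radial. Our result is the following.

\begin{Theorem}\label{thm:main}
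There exist constants $\gamma=\gamma(\mu)>0$, $\sigma=\sigma(\eps,\mu)>0$ and $c>0$ such that:
\begin{itemize}
\item[(i)] Ground states exist for all sufficiently large $n$. If $\eps=0$, they exist for every $n$. They give smooth solutions of the static field equations \eqref{EL}.
\item[(ii)] As $n\to\infty$,
\[
\En_n=2\pi\mu\,n+C_*n^{2/3}+o(n^{2/3}),\qquad C_*=3\pi(4\gamma\sigma^2)^{1/3}.
\]
\item[(iii)] Let $u_n\in\Cc_n$ satisfy $\En(u_n)=\En_n+o(n^{2/3})$, and let $R_*=(4\gamma/\sigma)^{1/3}$. Then there are points $x_n$ such that
\begin{align*}
|\phi_n|(x_n+n^{2/3}x)&\to\one_{\{|x|>R_*\}}&&\text{in }L^2_{\rm loc},\\
n^{1/3}B_n(x_n+n^{2/3}x)&\to2R_*^{-2}\,\one_{\{|x|<R_*\}}&&\text{in the sense of distributions.}
\end{align*}
\item[(iv)] Every symmetric $u\in\Cc_n$, $n\ge1$, satisfies $\En(u)\ge(2\pi\mu+c)n$. In particular, no ground state of large degree is symmetric.
\end{itemize}
\end{Theorem}

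The constants $\gamma$ and $\sigma$ are defined variationally in Section~\ref{sec:upper}. The first is the energy constant of a homogeneous non-relativistic anyon gas, of the type introduced by Jackiw and Pi \cite{JP}. The second is the tension of a wall between the two vacua.

For the Abelian Higgs model, the picture going back to Jaffe and Taubes \cite{JT} is that type I vortices merge into the symmetric $n$-vortex. Gustafson and Sigal \cite{GS} proved its linear stability, and Murakami \cite{Mu} recently proved global minimality in degree one. Bolognesi and Gudnason \cite{BG} described the same picture for $\eps=0$, $\mu<1$. By formal and numerical arguments in the symmetric class, they found a ring with radius of order $n$ and energy asymptotic to $2\pi\sqrt\mu\,n$. Theorem~\ref{thm:main} shows that the ground state has a different size and a smaller energy per vortex, however close $\mu$ is to $1$ and however weak the Chern-Simons term is.

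Earlier rigorous work away from self-duality concerns symmetric solutions \cite{CS,CGSY} or bounded domains \cite{HK,KS}. To our knowledge, unrestricted minimizers in the plane had not been obtained. The closest result on the condensate is the thermodynamic limit of Correggi, Lundholm and Rougerie \cite{CLR} for the non-relativistic anyon functional; Lemma~\ref{lem:neumann} is a version of their comparison of Dirichlet and Neumann energies. The splitting of symmetric vortices in non-relativistic anyon systems is discussed in \cite{K}.

Our starting point, in Section~\ref{sec:var}, is a Bogomolny decomposition with slope $\mu$ in place of $1$. Its remainder contains no potential term, yet we show that it controls a double-well potential. In Section~\ref{sec:sym} we deduce (iv). Sections~\ref{sec:upper} and \ref{sec:lower} contain matching upper and lower bounds. There we use the Modica-Mortola estimate \cite{Mo} and the blow-up method of Fonseca and M\"uller \cite{FM}. In Section~\ref{sec:cpt}, concentration-compactness \cite{L} reduces existence to strict binding inequalities, which we prove in Section~\ref{sec:bind}. For large $n$ we insert a vortex into the condensate. For $\eps=0$ we compare exponential tails, in the spirit of \cite{BL}, and a virial identity gives the sign of the interaction. We leave open the existence of ground states of small degree when $\eps>0$, and we prove nothing about the arrangement of the zeros of $\phi$.

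{\em Notation.} Integrals are over $\R^2$ unless a domain is shown. We write $\D_r=\{|x|<r\}$, $X^\perp=(-X_2,X_1)$ and $\bra a,b\ket=\mathrm{Re}\,\bar ab$. The operator $\Delta^{-1}$ is the Newtonian potential. The letters $C,c$ stand for positive constants, which may depend on $\eps,\mu$ and on fixed auxiliary parameters, but never on $n$.

\section{Variational setting}\label{sec:var}

A {\em configuration} on an open set is a quintuple $u$ of $L^2_{\rm loc}$ fields which satisfies \eqref{constr} and has $e(u)\in L^1_{\rm loc}$. All derivatives are distributional. Since $|\nabla\rho|\le|D\phi|$, we have $\rho\in L^q_{\rm loc}$ for all $q<\infty$, and $B\in L^{4/3}_{\rm loc}$. The Gauss law may be written as
\[
\curl\At=2\rho p,\qquad \At:=A-\eps E^\perp .
\]
Gauge transformations are the maps $(\phi,A)\mapsto(e^{i\theta}\phi,A+\nabla\theta)$, where $\theta\in H^1_{\rm loc}$ is defined locally, modulo $2\pi$. In a local Coulomb gauge we have $A\in W^{1,4/3}\subset L^4$ and $\phi\in H^1$. The identities below follow by mollification in this gauge.

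For a Lipschitz function $\rho_0\ge0$ we put $[\rho_0]=(\rho_0,0,0,0,1-\rho_0^2)$. The two vacua are $[1]$ and $[0]$. We shall often use the following operation. Let $O$ be a disc or a convex polygon, and let $u'$, defined near $\overline O$, be gauge equivalent to $u$ near $\partial O$. The gauge function is an integer multiple of a polar angle plus a single-valued function, so it extends to the exterior of $O$. We obtain a configuration which is equivalent to $u'$ in $O$ and to $u$ outside. We say that $u'$ has been {\em grafted} into $u$.

Let $\cur=\bra i\phi,D\phi\ket$ and $\J=\bra iD_1\phi,D_2\phi\ket$, so that $2|\J|\le|D\phi|^2$. For smooth $K$ with $K(0)=0$ and $K'$ bounded, we have
\begin{equation}\label{Kid}
K(s)B=2K'(s)\J-\curl\big(s^{-1}K(s)\,\cur\big).
\end{equation}
Expanding squares, we find $e=\mu\tau+f$, where
\begin{align*}
\tau={}&2\J+2p\rho w+\eps(Bg-E\cdot\nabla w),\\
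f={}&(1-\mu)|D\phi|^2+\mu|D_1\phi+iD_2\phi|^2+(p-\mu\rho w)^2\\
&+\frac\eps2\big[(B-\mu g)^2+|E+\mu\nabla w|^2+(1-\mu^2)|\nabla w|^2\big].
\end{align*}
Note that $\mu|\tau|\le e$, $f\le2e$ and $|D\phi|^2+\eps|E|^2+\eps|\nabla w|^2\le Cf$. By \eqref{constr} and \eqref{Kid} with $K(s)=s$,
\begin{equation}\label{tau}
\tau=B+\dv X,\qquad X=-\cur^\perp-\eps wE .
\end{equation}
If $u\in\Cc$, then $X\in L^1+L^2$. Hence, for any test function $\zeta$ equal to $1$ near $0$,
\[
2\pi\deg u:=\lim_{R\to\infty}\int\zeta(x/R)B=\int\tau .
\]
We define the {\em excess} by
\[
\F(u)=\int f=\En(u)-2\pi\mu\deg u,\qquad \F_n=\En_n-2\pi\mu n .
\]
We also set
\[
z=w-(1-s)_+,\qquad \Lambda=\min\{s,|1-s|\}^2+(1+s)z^2,\qquad m=s(1-s)_+^2 .
\]
Since $\eps g=-z-(s-1)_+$, we have $|U-m|\le C\Lambda$. From the formulas for $f$ and $\tau$ we get $e\le C(f+U)$ and $|\tau-2\mu U|\le C(f+\sqrt{fU})$. Therefore,
\begin{equation}\label{pointwise}
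\begin{gathered}
m^2\le\Lambda,\qquad m\le C\Lambda\ \text{ where }s\ge1/4,\qquad s+w^2\le C(1+\Lambda),\\
e\le C(f+\Lambda+m),\qquad |\tau-2\mu m|\le C\big(f+\Lambda+\sqrt{fm}\big).
\end{gathered}
\end{equation}
Finally, $\chi=\min\{1,(3-4\rho)_+\}$ marks the unbroken phase. It equals $1$ exactly where $s\le1/4$, and $|\nabla\chi|\le C(f+\Lambda)$.

The basic estimate is the following.

\begin{Lemma}\label{lem:coercive}
For every configuration and every compactly supported Lipschitz function $\zeta$,
\begin{equation}\label{coercive}
\int\zeta^2\Lambda\le C\int\big[(\zeta^2+|\nabla\zeta|^2)f+|\nabla\zeta|^2\big].
\end{equation}
Consequently, every $u\in\Cc$ satisfies
\begin{equation}\label{global}
\begin{gathered}
\int(\Lambda+|\nabla\chi|)\le C\F,\qquad |\{s\le1/4\}|\le C\F^2,\\
\|\tau-2\mu m\|_1\le C\sqrt{\F\En},\qquad |\deg u|\le C(\F+\F^{3/2}).
\end{gathered}
\end{equation}
\end{Lemma}
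\begin{proof}
Let $\mathcal R$ be the integral on the right of \eqref{coercive}. We take
\[
K=\frac{s(1-s)}{1+s},\qquad K_1=\frac K{1+2\eps s},\qquad \Psi=s(1-s)K_1\ge0 .
\]
Writing $KB=K_1B+2sK_1\eps B$ and using \eqref{constr}, we obtain
\[
KB=2\mu\Psi+2K_1\rho(p-\mu\rho w)+2\eps sK_1(B-\mu g)+\eps K_1\dv E .
\]
The two middle terms are bounded by $C\sqrt{\Psi f}$, because $K_1^2(s+\eps s^2)\le\Psi$. If $\eps>0$, then $K_1$ and $\rho K_1'(s)$ are bounded. We multiply by $\zeta^2$, use \eqref{Kid} on the left, and integrate by parts. This gives
\[
\int\zeta^2\Psi\le C\int\zeta^2\big(f+\sqrt{\Psi f}\big)+C\int|\zeta||\nabla\zeta|(1+\rho)\sqrt f .
\]
Since $\rho\le C(1+\sqrt\Psi)$, Young's inequality yields $\int\zeta^2\Psi\le C\mathcal R$. Now $\min\{s,|1-s|\}^2\le C\Psi$. For $\eps=0$ we even have $\Lambda\le C\Psi$, which proves \eqref{coercive} in that case.

If $\eps>0$, the Gauss law gives
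\[
-\eps\dv E=\mu(2sw-g)+O\big((1+\rho)\sqrt f\big)=\mu(2s+\eps^{-1})z+O\big(\sqrt\Psi+(1+\rho)\sqrt f\big).
\]
We test with $\zeta^2z$. As $|\nabla z|\le|\nabla w|+2|\nabla\rho|\le C\sqrt f$, Young's inequality gives $\int\zeta^2(1+s)z^2\le C\mathcal R$. Thus \eqref{coercive} holds.

For $u\in\Cc$ we use logarithmic cut-offs $\zeta\to1$ with $|\nabla\zeta|\le1$ and $\|\nabla\zeta\|_2\to0$. This gives the first estimate in \eqref{global}. The second follows from $\|\chi\|_2\le C\|\nabla\chi\|_1$. The last two follow from \eqref{pointwise}, since $\int m\le\int(U+C\Lambda)\le C\En$ and
\[
\int m\le C\int\Lambda+|\{s\le1/4\}|^{1/2}\Big(\int\Lambda\Big)^{1/2}.\qedhere
\]
\end{proof}

Next we show how to modify a configuration along a circle $\Gamma=\partial\D_r$ without violating the Gauss law. For almost every $r$, the restrictions of the fields to $\Gamma$ are their traces from both sides, and tangential derivatives commute with restriction. Circles and boundaries of squares will always be chosen with this property.

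\begin{Lemma}\label{lem:collar}
Let $r\ge4$ and $\rho\le M$ on $\Gamma$. Let $\Sigma$ be one of the two annuli of width $2$ adjacent to $\Gamma$, and write $\hat x=rx/|x|$. Let $\rho_0:\R^2\to[0,1]$ be Lipschitz, let $\theta\in H^1(\Gamma;\R/2\pi\mathbb Z)$, and set $\alpha=\At_{\rm tan}-\theta'$. Suppose that $\rho_0(x)=1$ whenever $x\in\Sigma$ and $\alpha(\hat x)\ne0$.

Then $u$ can be continued from the other side of $\Gamma$ through $\Sigma$, so that it is gauge equivalent to $[\rho_0]$ beyond $\Sigma$. The new energy density at $x\in\Sigma$ is at most
\begin{equation}\label{collar}
C_M\Big(e(u)(\hat x)+\alpha(\hat x)^2+\big|\phi(\hat x)-\rho_0(x)e^{i\theta(\hat x)}\big|^2+e([\rho_0])(x)\Big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $t=\mathrm{dist}(x,\Gamma)$. For $0<t<1$ we let $\At$ be the pull-back by $\hat x$ of the one-form $\At|_\Gamma$, which is closed. We set $p=0$ and
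\[
\phi=(1-t)\phi(\hat x)+t\rho_0(x)e^{i\theta(\hat x)},\quad E=(1-t)E_r(\hat x)\frac x{|x|},\quad g=(1-t)g(\hat x),
\]
where $E_r$ is the radial component. We then define $A=\At+\eps E^\perp$ and $w=1-s-\eps g$.

Let $d^2$ denote the bracket in \eqref{collar}. Direct differentiation gives $|D\phi|+|B|\le C_Md$. Moreover, $\rho|w|\le\rho_0(1-\rho_0^2)+C_Md$. If $\eps>0$, then $|\nabla w|\le C_Md$, because $\eps g=1-s-w$ on $\Gamma$. Hence \eqref{collar} holds in this layer.

For $1<t<2$ we take $\phi=\rho_0e^{i\theta(\hat x)}$, $E=0$, $g=0$, and we let $A$ be $\nabla(\theta(\hat x))$ plus $(2-t)$ times the pull-back of $\alpha$. Then $|B|\le C|\alpha(\hat x)|$, and $\rho_0=1$ where $B\ne0$. So we may take $p=B/2$, and \eqref{collar} holds again.

The traces of $\phi$, $w$, $A_{\rm tan}$ and $E_r$ match at $t=0$ and $t=1$. At $t=2$ we have reached a gauge transform of $[\rho_0]$. We continue by this transform, grafting $[\rho_0]$ into the hole if $\Sigma$ is the inner annulus.
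\end{proof}

Suppose that $\eta=\int_\Gamma(e+(1-\rho)^2)$ is small. Then $1/2\le\rho\le2$ on $\Gamma$, and we may take $\rho_0=1$ and $\theta=\arg\phi$. Thus {\em either side of $\Gamma$ can be replaced by the vacuum $[1]$, with a transition layer of energy at most $C\eta$.}

For $u\in\Cc$ there are large circles on which $\eta$ is arbitrarily small. Hence $\En(u)$ and $\deg u$ are approximated by those of configurations equivalent to $[1]$ outside a disc. By Stokes' theorem, $\deg u\in\mathbb Z$. Grafting two such configurations far apart, and recalling \eqref{global}, we obtain
\begin{equation}\label{subadd}
\En_{k+l}\le\En_k+\En_l,\qquad \F_k\ge c|k|^{2/3}\qquad(k,l\in\mathbb Z).
\end{equation}
The classes $\Cc_n$ are not empty. Indeed, we may take $\phi=\min\{r,1\}e^{in\vartheta}$, $A=n\min\{(r-1)_+,1\}\nabla\vartheta$, $p=B/2$, $E=0$ and $g=0$.

\section{The energy of symmetric vortices}\label{sec:sym}

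In this section we prove part (iv) of the theorem.

\begin{Proposition}\label{prop:sym}
There exists $c>0$ such that $\F(u)\ge cn$ for every $n\ge1$ and every symmetric $u\in\Cc_n$.
\end{Proposition}
\begin{proof}
Suppose that $\F(u)\le\delta n$, with $\delta\le1$ small. Then $\En(u)\le Cn$. If $\rho(r)\le1/2$, then $\int|\nabla\chi|\ge2\pi r$. So by \eqref{global} there is $R\le C\delta n$ such that $\rho>1/2$ outside $\D_R$, and
\[
\int_{|x|>R}m\le C\delta n,\qquad \|\tau-2\mu m\|_1\le C\sqrt\delta\,n .
\]
Let $N(r)=\int_{\D_r}\tau$. Since $\int\tau=2\pi n$ and $\delta$ is small, there is $r_1\le R$ such that
\[
2\mu\int_{\D_{r_1}}m=\pi n,\qquad 2\pi n-N(r)\ge\frac{\pi n}2\quad\text{for }r\le r_1 .
\]
On the other hand, \eqref{tau} gives, for almost every $r$,
\[
2\pi n-N(r)=2\pi\big[(1-s)(n-\alpha)+\eps rwE_r\big].
\]
Since $\rho|n-\alpha|\le r|D\phi|$ and $m|w|\le\sqrt U$, we get $m|2\pi n-N|\le Cr\sqrt{f(m+U)}$. Integrating over $\D_{r_1}$, we find
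\[
\frac{\pi^2n^2}{4\mu}\le CR\sqrt{\F\En}\le C\delta^{3/2}n^2 .
\]
Hence $\delta$ is bounded from below.
\end{proof}

\section{Construction of a droplet}\label{sec:upper}

We first define the two constants. Let $Q$ be a square. We call $(\psi,A)$ an {\em anyonic pair} on $Q$ if $\psi,A,D\psi\in L^2(Q)$ and $\curl A=2\mu|\psi|^2$. Its energy and flux are
\[
I_Q=\int_Q(1-\mu)|D\psi|^2+\mu|D_1\psi+iD_2\psi|^2,\qquad \Phi_Q=2\mu\int_Q|\psi|^2 .
\]
We define
\begin{equation}\label{gamma}
\gamma=\inf\big\{|Q|\,I_Q/\Phi_Q^2:\ \psi\not\equiv0\text{ has compact support in }Q\big\}.
\end{equation}
By scaling, $\gamma$ does not depend on $Q$. By density, in the gauge $A=\nabla^\perp\Delta^{-1}(2\mu|\psi|^2)$, we may restrict to smooth $\psi$. Identity \eqref{Kid} gives $\int|D\psi|^2\ge2\mu\int|\psi|^4$, and so $\gamma\ge(1-\mu)/(2\mu)$.

Next, we define
\begin{equation}\label{sigma}
\sigma=\inf\ \liminf_{j\to\infty}\frac1{2r_j}\int_{\D_{r_j}}f(u_j).
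\end{equation}
The infimum is over all sequences $r_j\to\infty$ and all configurations $u_j$ on $\D_{r_j}$ such that $\rho_j(r_j\,\cdot)\to\one_{\{x_2>0\}}$ in measure on $\D_1$. The flat wall $[\rho_*]$, where $\rho_*=\min\{(x_2)_+,1\}$, shows that $\sigma<\infty$. By \eqref{coercive}, $\int_{\D_{r/2}}|\nabla\chi|\le C\int_{\D_r}f+C$ for $r\ge1$. Lower semicontinuity of the total variation then gives $\sigma>0$.

The aim of this section is the upper bound:

\begin{Proposition}\label{prop:upper}
$\limsup_{n\to\infty}n^{-2/3}\F_n\le C_*$.
\end{Proposition}

We do not know whether optimal walls are one-dimensional. We shall therefore assemble the wall from the pieces provided by the next lemma.

\begin{Lemma}\label{lem:tile}
For every $\delta>0$ there are arbitrarily large $r_0$ with the following property. Some configuration is gauge equivalent to $[\rho_*]$ outside a compact subset of $\D_{r_0}$ and satisfies $\int_{\D_{r_0}}f\le2r_0(\sigma+\delta)$.
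\end{Lemma}
\begin{proof}
Take a sequence as in \eqref{sigma} with $\int_{\D_{r_j}}f\le2r_j(\sigma+\delta/2)$, and fix a small $\eta>0$. By \eqref{coercive}, the integral of $\Lambda$ over $\D_{(1-\eta)r_j}$ is $O(r_j)$. By Fubini's theorem there is $r\in((1-2\eta)r_j,(1-\eta)r_j)$ such that, on $\Gamma=\partial\D_r$,
\[
\int_\Gamma(f+\Lambda)\le C,\qquad \int_\Gamma\min\{|\rho-\rho_*|,1\}=o(r).
\]
Then $(\rho-1)_+$ is bounded in $H^1(\Gamma)$, so $\rho\le C$ on $\Gamma$. Using \eqref{pointwise}, we obtain
\[
\int_\Gamma e\le Cr^{1/2},\qquad \int_\Gamma(\rho-\rho_*)^2=o(r),\qquad \int_\Gamma|\phi'-i\At_{\rm tan}\phi|^2\le C .
\]

We now choose $\theta$. Divide $\Gamma^+=\Gamma\cap\{x_2>1\}$ into arcs of length between $r^{1/3}$ and $2r^{1/3}$. On each arc, solve $\theta'=\At_{\rm tan}$ with $\phi e^{-i\theta}\ge0$ at one point. Then $|\phi-\rho e^{i\theta}|$ is at most twice the integral of $|\phi'-i\At_{\rm tan}\phi|$ over that arc. Hence $\int_{\Gamma^+}|\phi-\rho e^{i\theta}|^2\le Cr^{2/3}$. On $\Gamma\setminus\Gamma^+$, where $\int(\rho^2+\rho_*^2)=o(r)$, take any solution of $\theta'=\At_{\rm tan}$.

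The resulting function has $O(r^{2/3})$ jumps, each of size at most $\pi$ modulo $2\pi$. We remove each jump by an affine correction on an adjacent unit arc of $\Gamma^+$. Then $\alpha$ vanishes outside $\Gamma^+$, and
\[
\int_\Gamma\big(\alpha^2+|\phi-\rho_*e^{i\theta}|^2\big)=o(r).
\]
We apply Lemma~\ref{lem:collar} in the outer annulus, with $\rho_0=\rho_*$. Outside a subset of bounded area we have $\rho_*(x)=\rho_*(\hat x)$ and $e([\rho_*])=0$. So the annulus has energy $o(r)$. The assertion follows with $r_0=r+3$, for $\eta$ small and $j$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $L=n^{2/3}$. Fix a convex polygon $P$, a small $\delta>0$, and $r_0>1/\delta$ as in Lemma~\ref{lem:tile}. We start from $[\rho_0]$, with $\rho_0=\min\{\mathrm{dist}(\cdot,LP),1\}$. Along each side of $LP$, except for a bounded length near the vertices, we place a row of tangent discs of radius $r_0$ centered on that side. Into each disc we graft a rotated copy of the configuration of Lemma~\ref{lem:tile}. The uncovered part of the wall costs at most $C$ per disc, plus $O(1)$. We obtain a configuration of some degree $k=O(L)$, with excess at most
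\[
(\sigma+C\delta)L\Per(P)+O(1).
\]
It is equivalent to $[0]$ in the polygon $P'$ of points of $LP$ at distance more than $r_0$ from the boundary.

We fill $P'$ with the missing flux. Take a smooth anyonic pair, with $\psi$ compactly supported in the unit square, whose energy $I$ and flux $\Phi>0$ satisfy $I\le(\gamma+\delta)\Phi^2$. Define $N$ and $h$ by
\[
N=\lceil2\pi(n-k)/\Phi\rceil,\qquad Nh^2=(1-\delta)L^2|P| .
\]
Then $h$ is of order $n^{1/6}$, so $N$ disjoint squares of side $h$ fit in $P'$ for large $n$. In each of them we put a translate of $h^{-1}\psi(x/h)$. We multiply the last one by a constant in $(0,1]$, so that the sum has $2\mu\int s=2\pi(n-k)$. We set
\[
A=\nabla^\perp\Delta^{-1}(2\mu s),\qquad p=\mu\rho,\qquad E=0,\qquad g=2s,\qquad w=1-(1+2\eps)s .
\]
Then \eqref{constr} holds. On each square, the potential generated by the other squares is a gradient, which we compensate by a phase in $\phi$. Since $B=\mu g$, each full square has excess $h^{-2}I+O(h^{-4})$, and the last square has excess $O(h^{-2})$.

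The total flux lies in $2\pi\mathbb Z$, so this configuration is equivalent to $[0]$ near $\partial P'$ and can be grafted. The result has degree $n$, by \eqref{tau}. Since $n^2=L^3$, we conclude that
\[
\limsup_{n\to\infty}\frac{\F_n}L\le(\sigma+C\delta)\Per(P)+\frac{4\pi^2(\gamma+\delta)}{(1-\delta)|P|}.
\]
Let $\delta\to0$, and then let $P$ tend to $\D_{R_*}$. The right hand side tends to $2\pi\sigma R_*+4\pi\gamma R_*^{-2}=C_*$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we show that the droplet is optimal.

\begin{Proposition}\label{prop:lower}
Let $u_n\in\Cc_n$, along a sequence $n\to\infty$. Then $\liminf n^{-2/3}\F(u_n)\ge C_*$. If $n^{-2/3}\F(u_n)\to C_*$, then the conclusion of Theorem~\ref{thm:main}--(iii) holds.
\end{Proposition}

We begin by removing the boundary condition in \eqref{gamma}.

\begin{Lemma}\label{lem:neumann}
Let $(\psi,A)$ be an anyonic pair on a square $Q$ of side $\ell\ge100$, with $I_Q+\int_Q|\psi|^4\le M\ell^2$. Then $I_Q\ge\gamma\ell^{-2}\Phi_Q^2-C_M\ell^{7/4}$.
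\end{Lemma}
\begin{proof}
Center $Q$ at $0$. Choose $Q'=(-r,r)^2$, with $\ell/2-\sqrt\ell<r<\ell/2-2$, such that
\[
\int_{\partial Q'}\big(|D\psi|^2+|\psi|^2+|\psi|^4\big)\le C_M\ell^{3/2}.
\]
On $Q\setminus Q'$ we use the coordinates $x=(1+t/r)\omega$, where $\omega\in\partial Q'$. We denote arc length on $\partial Q'$ by $d\omega$. In this region we replace the pair by
\[
\widehat\psi=\psi(\omega)\big(1-t(1+|\psi(\omega)|)\big)_+,\qquad \widehat A=\alpha(\omega,t)\,d\omega,
\]
where $\alpha(\omega,0)=A_{\rm tan}(\omega)$ and $\partial_t\alpha=2\mu(1+t/r)|\widehat\psi|^2$. The new pair is anyonic, and $\widehat\psi$ has compact support in $Q$.

On the support of $\widehat\psi$ we have $t(1+|\psi(\omega)|)\le1$, and hence $|\alpha-A_{\rm tan}|\le C|\psi(\omega)|$. It follows that
\[
|(\nabla-i\widehat A)\widehat\psi|^2\le C\big(|D\psi|^2+|\psi|^2+|\psi|^4\big)(\omega).
\]
So the energy increases by at most $C_M\ell^{3/2}$. Since $|Q\setminus Q'|\le4\ell^{3/2}$, the flux decreases by at most $C_M\ell^{7/4}$. We conclude by \eqref{gamma} and the bound $\Phi_Q\le C_M\ell^2$.
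\end{proof}

We note in passing a link with the self-dual condensates. Olesen's periodic solution of the Liouville equation \cite{O} gives an anyonic pair with $D_1\psi+iD_2\psi=0$ and $B=4|\wp'|^2(1+|\wp|^2)^{-2}$. The mean of $|D\psi|^2$ equals that of $B^2/(2\mu)$. Lemma~\ref{lem:neumann} therefore shows that $\gamma$ is comparable to $(1-\mu)/\mu$, with absolute constants.

The next lemma derives the anyon energy from $f$.

\begin{Lemma}\label{lem:cell}
Fix $M$ and a square $Q$ of side $\ell\ge100$. Consider configurations on $hQ$, with $h\to\infty$, such that
\begin{equation}\label{good}
h^2\int_{hQ}(f+\Lambda)\le M\ell^2 .
\end{equation}
Set $(\psi_h,A_h,p_h,E_h)(y)=h\,(\phi,A,p,E)(hy)$. Along a subsequence, either $\int_{hQ}m\to0$, or there is an anyonic pair $(\psi,A)$ on $Q$ such that
\[
|\psi_h|\to|\psi|\ \text{ in }L^q\ (q<\infty),\qquad p_h\to\mu|\psi|\ \text{ in }L^2,\qquad 2\mu\int_{hQ}m\to\Phi_Q .
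\]
Moreover, for $h\ge h_0(\ell,M)$, condition \eqref{good} implies
\begin{equation}\label{cell}
h^2\int_{hQ}f\ge\gamma\ell^{-2}\Big(2\mu\int_{hQ}m\Big)^2-C_M\ell^{7/4}.
\end{equation}
\end{Lemma}
\begin{proof}
We regard all fields as functions of $y\in Q$. By \eqref{good}, $h^4(f+\Lambda)$ is bounded in $L^1(Q)$. Hence $\nabla_y\rho\to0$ in $L^2$, and along a subsequence $\rho$ tends in $H^1$ to the constant $0$ or $1$. If the limit is $1$, then \eqref{pointwise} gives
\[
h^2\int_Qm\,dy\le Ch^{-2}+C|Q\cap\{s<1/4\}|^{1/2}\to0 .
\]

Suppose the limit is $0$. We know that $(\nabla-iA_h)\psi_h$ is bounded in $L^2$. Also $|\psi_h|^4\le h^4\Lambda$ on the set $\{s\le1/2\}$, whose measure tends to $|Q|$. So $|\psi_h|$ is bounded in $H^1$, and we may assume that it converges in every $L^q$ to some $\varrho$. Furthermore,
\[
\big\|p_h-\mu|\psi_h|w\big\|_2+\big\||\psi_h|z\big\|_2+\eps\|E_h\|_2\le C/h .
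\]
Thus $p_h\to\mu\varrho$ in $L^2$, and $\curl\At_h=2|\psi_h|p_h\to2\mu\varrho^2$ in $L^{4/3}$.

In the gauge $\At_h=\nabla^\perp\Delta^{-1}(2|\psi_h|p_h\one_Q)$, we have $A_h\to A$ in $L^2$. Then $\psi_h$ is bounded in $W^{1,3/2}$, so we may assume that $\psi_h\to\psi$ in $L^2$. The covariant derivatives converge weakly, and $(\psi,A)$ is an anyonic pair. Since $h^2m=|\psi_h|^2(1-s)_+^2$, the asserted limits hold.

By lower semicontinuity, $I_Q\le\liminf h^2\int_{hQ}f$ and $I_Q+\int_Q|\psi|^4\le M\ell^2$. Now \eqref{cell} follows from Lemma~\ref{lem:neumann} by contradiction, after increasing $C_M$ by one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $L=n^{2/3}$ and $h=n^{1/6}$, so that $n=Lh^2=L^2/h^2$. We may assume that $\F(u_n)/L$ has a finite limit. For the configuration $u_n$ we set
\[
\chi_n(x)=\chi(Lx),\qquad b_n(x)=2\mu h^2m(Lx),\qquad \nu_n=Lf(Lx)\,dx .
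\]
The measure $\nu_n$ has mass $\F(u_n)/L$. By \eqref{pointwise} and \eqref{global},
\begin{equation}\label{macro}
\|\chi_n\|_{W^{1,1}}+\|b_n\|_2\le C,\qquad \int b_n\to2\pi,\qquad \int_{\{\chi_n<1\}}b_n\to0 .
\end{equation}
Moreover, $\Lambda(L\,\cdot)\to0$ in $L^1$, and $|\rho-1+\chi|+\chi(1-\chi)\le C\Lambda^{1/4}$. Hence, after arbitrary translations and along a subsequence,
\[
\chi_n\to\one_\Omega,\qquad \rho_n(L\,\cdot)\to1-\one_\Omega\qquad\text{in }L^2_{\rm loc},
\]
while $b_n\to b$ weakly in $L^2$ and $\nu_n\to\nu$ vaguely. Here $\Omega$ has finite area and perimeter, and $b=0$ outside $\Omega$.

\claim Every such limit satisfies
\begin{equation}\label{liminf}
\nu(\R^2)\ge\sigma\Per(\Omega)+\gamma\int b^2 .
\end{equation}
Proof of \eqref{liminf}. At a point $x_0$ of the reduced boundary $\partial^*\Omega$, the blow-ups of $\Omega$ converge to a half-plane. Given radii $t_j\to0$, a diagonal choice of $n_j$ produces, after a rotation, a sequence admissible in \eqref{sigma}, with $r_j=t_jn_j^{2/3}$. Therefore
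\[
\liminf_{t\to0}\frac{\nu(x_0+\overline\D_t)}{2t}\ge\sigma .
\]
By \cite[Theorems 2.56 and 3.59]{AFP}, $\nu(\partial^*\Omega)\ge\sigma\Per(\Omega)$.

Now let $S$ be a closed square. Consider the cells of a grid of side $\ell h$ which lie in $LS$. There are at most $|S|n/\ell^2$ of them. Call a cell {\em good} if it satisfies \eqref{good}. The other cells have total area at most $CL^2/M$, with $C$ independent of $\ell$. By the $L^2$ bound in \eqref{macro}, the union $G$ of the good cells satisfies
\begin{equation}\label{goodmass}
\frac{2\mu}n\int_Gm\ge\int_Sb-CM^{-1/2}-o(1).
\end{equation}
We sum \eqref{cell} over the good cells and use the Cauchy-Schwarz inequality. This gives
\[
\nu(S)\ge\frac\gamma{|S|}\Big(\int_Sb-CM^{-1/2}\Big)_+^2-C_M\ell^{-1/4}|S| .
\]
Let $\ell\to\infty$, then $M\to\infty$, and then shrink $S$ to a Lebesgue point. We find that the absolutely continuous part of $\nu$ is at least $\gamma b^2$. Since $\partial^*\Omega$ is a Lebesgue null set, \eqref{liminf} follows.

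\medskip
Write $\int b=2\pi t$ and $|\Omega|=\pi R^2$. If $t>0$, then \eqref{liminf} and the isoperimetric inequality give
\begin{equation}\label{iso}
\nu(\R^2)\ge2\pi\sigma R+4\pi\gamma t^2R^{-2}\ge C_*t^{2/3}.
\end{equation}

It remains to account for all of the flux. We list the squares of the unit grid in decreasing order of the areas $a_{n,1}\ge a_{n,2}\ge\dots$ of their intersections with $\{\chi_n=1\}$. The Sobolev inequality on each square and \eqref{macro} give $\sum_ja_{n,j}^{1/2}\le C$. Hence $a_{n,j}\le Cj^{-2}$. By \eqref{macro} again, the integral of $b_n$ outside the first $N$ squares is at most $CN^{-1/2}+o(1)$.

By a diagonal argument, we may assume that the relative position of any two listed squares is eventually constant or tends to infinity. This divides the squares into groups which move apart from each other. Centering on each group, we obtain limits $(\Omega^k,b^k,\nu^k)$ with $\int b^k=2\pi t_k$. The tail estimate shows that $\sum t_k=1$. By \eqref{iso},
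\[
\lim\frac{\F(u_n)}L\ge\sum_k\nu^k(\R^2)\ge C_*\sum_kt_k^{2/3}\ge C_* .
\]

If equality holds, then some $t_k$ equals $1$, and equality holds in \eqref{iso}. Thus $\Omega^k$ is a disc of radius $R_*$, and $b^k=2R_*^{-2}\one_{\Omega^k}$. Every subsequence has a further subsequence with this property, so the centers $x_n$ can be chosen for the whole sequence.

Finally, $\|\tau-2\mu m\|_1=o(n)$. Also $|X|\le C\sqrt{(1+\Lambda)f}$, so the integral of $|X|$ over any disc of radius $O(L)$ is $O(n)$. For a test function $\zeta$, identity \eqref{tau} then gives
\[
\frac1n\int\zeta\Big(\frac{x-x_n}L\Big)(B_n-2\mu m)=o(1)+O(1/L).
\]
This proves the convergence of the magnetic field.
\end{proof}

\section{A compactness condition}\label{sec:cpt}

In this section we reduce existence to a binding inequality.

\begin{Proposition}\label{prop:cc}
Suppose that $\En_n<2\pi|n|$. Then there exists $k\ne0$ such that $\En_k$ is attained and $\En_n=\En_k+\En_{n-k}$.
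\end{Proposition}
\begin{proof}
Let $(u_j)$ be a minimizing sequence. By \eqref{global}, $1-s_j$ is bounded in $L^2$, and so $1-\rho_j$ is bounded in $H^1$.

\claim $1-\rho_j$ does not tend to $0$ in $L^4$.

Indeed, take a smooth $K$ with $K(0)=0$, $K=1$ on $[1-\delta,\infty)$ and $0\le K'\le1+2\delta$. By \eqref{Kid},
\[
2\pi|n|=\Big|\int(1-K(s_j))B_j+2K'(s_j)\J_j\Big|\le C|\{s_j<1-\delta\}|^{1/2}+(1+2\delta)\En(u_j).
\]
If the claim failed, we would get $2\pi|n|\le(1+2\delta)\En_n$ for every small $\delta$. This contradicts the assumption.

\medskip
By Lions' lemma \cite{L}, after translations and along a subsequence, $1-\rho_j$ has a nonzero weak limit. As $B_j$ is bounded in $L^2+L^{4/3}$, we may choose gauges in which $A_j$ is bounded in $W^{1,4/3}_{\rm loc}$. Then $\phi_j$ is bounded in $H^1_{\rm loc}$. By Rellich's theorem, $u_j$ has a weak limit $u\in\Cc$. The energy on discs is lower semicontinuous, and $\tau(u_j)\to\tau(u)$ in distributions by \eqref{tau}. Since $\rho\not\equiv1$, we have $\En(u)>0$. Let $k=\deg u$.

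Fix a small $\eta>0$. We can find a large $R$ and a subsequence such that
\[
\int_{|x|>R}e(u)\le\eta,\qquad \int_{R<|x|<R+1}\big(e(u_j)+(1-\rho_j)^2\big)\le\eta .
\]
Inside a suitable circle in this annulus, we replace $u_j$ by the vacuum, as explained after Lemma~\ref{lem:collar}. The degree of the new configuration is an integer within $C\eta+o(1)$ of $n-k$, so it equals $n-k$. Its energy is at most $\En_n-\En(u)+C\eta+o(1)$. Letting $\eta\to0$ and using \eqref{subadd}, we get
\[
\En_n\ge\En(u)+\En_{n-k}\ge\En_k+\En_{n-k}\ge\En_n .
\]
Hence $\En(u)=\En_k$. Since $\En_0=0$, we have $k\ne0$.
\end{proof}

For $\eps>0$ the fields $p$ and $E$ can be eliminated. Indeed, as $1-s\in L^2$, the equation $-\eps\Delta a+2sa=B$ has a unique solution $a\in H^1$. Testing the Gauss law with $a$, we see that the replacement
\begin{equation}\label{optimal}
(p,E)\mapsto(\rho a,-\nabla a)
\end{equation}
lowers the energy by $\int(p-\rho a)^2+\frac\eps2|E+\nabla a|^2$. It preserves \eqref{constr} and the degree.

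\begin{Lemma}\label{lem:EL}
For a ground state there is a function $a$ such that $p=\rho a$ and $\eps E=-\eps\nabla a$. In a Coulomb gauge, $(\phi,A,w,a)$ is a smooth solution of
\begin{equation}\label{EL}
\begin{aligned}
-(D_1^2+D_2^2)\phi&=\big(a^2+\mu^2(g-w^2)\big)\phi,&\qquad \nabla^\perp(a+\eps B)&=-2\cur,\\
-\eps\Delta w+2\mu^2sw&=\mu^2g,& -\eps\Delta a+2sa&=B .
\end{aligned}
\end{equation}
For $\eps=0$, the equation for $w$ is read as the definition of $g$.
\end{Lemma}
\begin{proof}
Let $\eps>0$. After \eqref{optimal}, the electric energy $\int p^2+\frac\eps2|E|^2$ equals
\[
\max_{a\in H^1}\int aB-sa^2-\frac\eps2|\nabla a|^2 .
\]
This is differentiable under compactly supported variations of $(\phi,A)$, and \eqref{EL} follows.

Let $\eps=0$. We may replace $p$ by a complex field $\Pi$, with energy $\int|\Pi|^2$ and constraint $\curl A-2\bra\phi,\Pi\ket=0$. This does not change the infimum. On a large disc, consider variations of $(\phi,A,\Pi)$ in $H^1_0\times W^{1,4/3}_0\times L^2$. The constraint is a smooth map into $L^{4/3}$, and its derivative is onto. Indeed, by Bogovskii's theorem \cite[Theorem III.3.1]{G}, $\curl$ maps $W_0^{1,4/3}$ onto the functions of mean zero. Varying $\Pi$ in the direction $\phi$ produces a nonzero mean. So there is a Lagrange multiplier $a\in L^4$, and we obtain $\Pi=a\phi$ and \eqref{EL}. These equations determine $a$, which is therefore independent of the disc.

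In both cases, smoothness follows by elliptic bootstrap.
\end{proof}

\section{The binding inequalities}\label{sec:bind}

We are left to prove:

\begin{Proposition}\label{prop:bind}
\begin{itemize}
\item[(a)] For all large $n$ and all $k\ne0,n$, we have $\En_n<\En_k+\En_{n-k}$.
\item[(b)] Let $\eps=0$ and $k,l\ne0$. If $\En_k$ and $\En_l$ are attained, then $\En_{k+l}<\En_k+\En_l$.
\end{itemize}
\end{Proposition}

For (a), we show that a vortex can be added to the condensate, or removed from it, at a small cost.

\begin{Lemma}\label{lem:incr}
$|\F_{n+1}-\F_n|\le Cn^{-1/3}$ for all $n\ge1$.
\end{Lemma}
\begin{proof}
Otherwise $n^{1/3}(\F_{n\pm1}-\F_n)\to+\infty$ along a sequence, for one choice of the sign. Take $u_n\in\Cc_n$ with $\F(u_n)\le\F_n+1/n$. If $\eps>0$, we apply \eqref{optimal} to it.

By Proposition~\ref{prop:upper}, we are in the case of equality in Proposition~\ref{prop:lower}. We use the notation of its proof, with a square $S$ containing the limiting disc. By \eqref{goodmass}, for a large fixed $M$ we have $2\mu\int_Gm\ge\pi n$. There are at most $|S|n/\ell^2$ cells. So, for a large fixed $\ell$, some good cell has $2\mu\int m\ge4\pi$. We translate it to $hQ$, with $Q$ centered at $0$.

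Lemma~\ref{lem:cell} gives a limit $\psi$ with $\Phi_Q\ge4\pi$, and
\[
\beta_h:=2|\psi_h|p_h\to2\mu|\psi|^2\qquad\text{in }L^{4/3}(Q).
\]
If $\eps>0$, then $\beta_h$ is also bounded in $L^2$. Indeed, $p_h=|\psi_h|\,a(h\,\cdot)$ and $\nabla(a(h\,\cdot))=-E_h$ are bounded in $L^2$. Since $\psi\not\equiv0$, it follows that $a(h\,\cdot)$ is bounded in $H^1$.

Choose a smooth $\xi_0\ge0$, equal to $1$ outside a compact subset of $Q$. We let it vanish on a concentric square so large that $2\mu\int_Q(\xi_0^2-1)|\psi|^2<-2\pi$. Choose $0\le\zeta\in C_c^\infty(Q\setminus\{0\})$ with $\zeta\psi\not\equiv0$. By the intermediate value theorem, for large $n$ there are bounded $t_n\ge0$ such that $\xi=\xi_0+t_n\zeta$ satisfies
\[
\int_Q(\xi^2-1)\beta_h=\pm2\pi .
\]
By Bogovskii's theorem, there is a vector field $\alpha$, bounded in $L^4(Q)$, with $\curl\alpha=(\xi^2-1)\beta_h$ and $\alpha=\pm\nabla\vartheta$ outside $Q$. We replace $(\phi,A,p)$ by
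\[
\big(\xi(x/h)e^{\pm i\vartheta}\phi,\quad A+h^{-1}\alpha(x/h),\quad \xi(x/h)p\big).
\]
If $\eps>0$, we keep $E$ and $w$. The Gauss law is preserved, and the new degree is $n\pm1$. Outside $hQ$ we have only changed the gauge.

In $hQ$, the new covariant derivative has squared $L^2$ norm $O(h^{-2})$, because $\psi_h$ and $\alpha$ are bounded in $L^4$. If $\eps>0$, the same bound holds for the changes in $B$ and $g$, and $p-\mu\rho w$ is multiplied by $\xi$. If $\eps=0$, this last quantity has an additional term $O(\rho^3)$, whose squared norm is $O(h^{-4})$. Hence $\F_{n\pm1}\le\F_n+Ch^{-2}$. Since $h^2=n^{1/3}$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bind}--(a)]
Otherwise $\F_n=\F_k+\F_{n-k}$ along a sequence $n\to\infty$, with $0<|k|\le|n-k|$. By \eqref{subadd} and Proposition~\ref{prop:upper}, we may assume that $k/n\to t\in\R$. Since $\F_l\ge\F_{|l|}$ for every $l$, Propositions~\ref{prop:upper} and \ref{prop:lower} give $|t|^{2/3}+|1-t|^{2/3}\le1$. As $|t|\le|1-t|$, this forces $t=0$. Now \eqref{subadd} and Lemma~\ref{lem:incr} yield
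\[
c|k|^{2/3}\le\F_k=\F_n-\F_{n-k}\le C|k|\,n^{-1/3}.
\]
This contradicts $k/n\to0$.
\end{proof}

For (b) we need the sign of $1-|\phi|$ at infinity. The term $a^2\phi$ in \eqref{EL} obstructs the maximum principle, so we use the stress tensor instead.

\begin{Lemma}\label{lem:tail}
Let $\eps=0$, and let $u$ be a ground state of nonzero degree. Set $W=1-s$ and $v=\cur/s$. Then, for every $\lambda<2$ and all large $r=|x|$,
\[
|a|+|v|\le C_\lambda e^{-\lambda r},\qquad c\,r^{-1/2}e^{-2\mu r}\le W\le C\,r^{-1/2}e^{-2\mu r},
\]
with constants depending on $u$.
\end{Lemma}
\begin{proof}
Let $V(s)=s(1-s)^2$. Equations \eqref{EL} read
\[
-(D_1^2+D_2^2)\phi=(a^2-\mu^2V'(s))\phi,\qquad \nabla^\perp a=-2\cur,\qquad B=2sa .
\]
On unit discs which move to infinity, $\|1-\rho\|_{H^1}+\|D\phi\|_2+\|\rho a\|_2\to0$. Hence $a\to0$ in $W^{1,3/2}$ there. By elliptic estimates in local Coulomb gauges, $W$, $a$ and $D\phi$ tend to $0$ uniformly. Outside a compact set we have $\curl v=-B$, and therefore
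\[
\Delta a-s^{-1}\nabla s\cdot\nabla a=4s^2a,\qquad \Delta\rho=(4\mu^2+o(1))(\rho-1)+\rho(|v|^2-a^2).
\]
Exponential barriers and gradient estimates give the bound for $a$ and $v$. They also give $|W|+|D\phi|\le Ce^{-3\mu r/2}$.

The field equations imply that the tensor
\[
T_{kl}=2\bra D_k\phi,D_l\phi\ket-\delta_{kl}\big(|D\phi|^2-sa^2+\mu^2V\big)
\]
is divergence free. They also imply $\Delta s=2|D\phi|^2-2sa^2+2\mu^2sV'$. Set $Z=-\Delta W+4\mu^2W$. Since $sV'-V=-2s^2W$, for every unit vector $\omega$ we obtain
\[
Z+2T(\omega,\omega)=4|\omega\cdot D\phi|^2+4\mu^2(1+s)W^2 .
\]
In particular, $|T|+|Z|\le Ce^{-3\mu r}$. Now $2\mu e^{2\mu\omega\cdot x}T(\omega,\omega)=\dv(e^{2\mu\omega\cdot x}T\omega)$ has integral zero. It follows that
\[
\widehat Z(\omega):=\int e^{2\mu\omega\cdot x}Z>0\qquad\text{for all }\omega .
\]
We have $W=\frac1{2\pi}K_0(2\mu|\cdot|)*Z$, where $K_0$ is the modified Bessel function. By the decay of $Z$,
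\[
\frac{W(r\omega)}{K_0(2\mu r)}\to\frac{\widehat Z(\omega)}{2\pi}\qquad\text{uniformly in }\omega .
\]
The bounds for $W$ follow, since $\widehat Z$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bind}--(b)]
Translate the two ground states by $x_\pm=(\pm R,0)$, and call them $u_\pm$. Fix $\kappa\in(\mu,1)$ and $\lambda<2$ with $\lambda\kappa>2\mu$. Let $O_\pm=x_\pm+\D_{\kappa R}$.

Far from $x_\pm$ we have $A=\nabla\arg\phi-v$. In a unit annulus just inside $\partial O_\pm$ we cut off $v$ to zero, keeping $\phi$ and setting $p=B/(2\rho)$. This preserves the degree. By Lemma~\ref{lem:tail}, it raises the energy by at most $CRe^{-2\lambda\kappa R}$. The modified $u_\pm$ is equivalent to $[\rho_\pm]$ near and outside $\partial O_\pm$.

By Lemma~\ref{lem:tail} again, $\min\{\rho_+,\rho_-\}=\rho_\pm$ near $\partial O_\pm$ for large $R$. So we can graft both configurations into $[\min\{\rho_+,\rho_-\}]$. The result has degree $k+l$, since $\tau=0$ outside the two discs. In that region its energy density is
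\[
e([\rho_+])+e([\rho_-])-e([\max\{\rho_+,\rho_-\}]).
\]
On $\D_1$ the subtracted term is at least $c\min\{W_+,W_-\}^2\ge cR^{-1}e^{-4\mu R}$. Therefore
\[
\En_{k+l}\le\En_k+\En_l+CRe^{-2\lambda\kappa R}-cR^{-1}e^{-4\mu R}<\En_k+\En_l
\]
for large $R$.
\end{proof}

We can now collect our results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) follow from Propositions~\ref{prop:upper} and \ref{prop:lower}. Part (iv) follows from Proposition~\ref{prop:sym} and (ii).

We turn to (i). For large $n$ we have $\En_n<2\pi n$, by (ii). So Proposition~\ref{prop:cc} applies, and Proposition~\ref{prop:bind}--(a) forces $k=n$. Thus $\En_n$ is attained.

Let $\eps=0$. For $\mu=1$ there is a self-dual vortex in $\Cc_1$ with energy $2\pi$ \cite{W}. Using it as a test configuration, we get $\En_n\le|n|\En_1<2\pi|n|$ for all $n\ne0$. We apply Proposition~\ref{prop:cc} repeatedly. The process stops, because $\En_k\ge2\pi\mu$ for $k\ne0$. It gives nonzero integers $k_1,\dots,k_N$ with sum $n$, such that each $\En_{k_j}$ is attained and $\En_n=\sum\En_{k_j}$. If $N\ge2$, Proposition~\ref{prop:bind}--(b) and \eqref{subadd} give $\En_n<\sum\En_{k_j}$, which is absurd. Hence $\En_n$ is attained. In degree zero the ground state is the vacuum $[1]$. The last assertion of (i) is Lemma~\ref{lem:EL}.
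\end{proof}

\end{document}
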